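\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sma}{\left(\begin{array}}
\newcommand{\fma}{\end{array}\right)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{A short proof that Button's 3-manifold groups are not four
dimensional linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Button's theorem that the fundamental groups of
certain closed orientable graph 3-manifolds do not embed in $GL(4,\F)$ for
any field $\F$. It needs no list of Jordan forms and no computer
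calculation. It also works under weaker hypotheses, which allow a surface
bundle over the circle.
\end{abstract}

\section{Introduction}

The fundamental group of an orientable hyperbolic 3-manifold embeds in
$SL(2,\C)$ and hence in $GL(4,\R)$. Thurston asked in
\cite[Problem 3.33]{kir} whether every finitely generated 3-manifold group
embeds in $GL(4,\R)$. Linearity in some dimension has now been established
for all compact 3-manifolds in preprints of Wise \cite{wis} and of Wu and
Ye \cite{wuye}. Indeed Wise shows that the group of a closed non geometric
graph manifold has a finite index subgroup which embeds in $GL(5,\R)$.
However the answer to Thurston's question is no. Button showed in
\cite[Theorem 6.2]{but} that two copies of the product of a one holed torus
and a circle can be glued so that the resulting group has no faithful four
dimensional representation over any field.

Button's proof has two halves. The first shows that the elements carried by
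the gluing torus have only roots of unity as eigenvalues, by solving the
equations for each of six pairs of block patterns. Douba \cite{dou} later
obtained this conclusion in all dimensions. That disposes of positive
characteristic but not of characteristic zero, where unipotent matrices can
have infinite order. For this the second half of \cite{but} lists the
possible Jordan forms of a fibre and works through their centralisers in
three cases, using a parametrisation of pairs of matrices with commutator
of trace $-2$ and a computer algebra calculation. We know of no other
treatment of the second half.

In this paper we prove the whole theorem from elementary linear algebra.
The groups are described in Section 2, and in Section 3 the first half is
obtained from a single sum of squares. The main simplification is in
Section 4, where one chain of invariant subspaces replaces the Jordan forms
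and their centralisers. The point is that a central element which is not
diagonalisable forces a composition factor to be repeated, and in four
dimensions this leaves very little room. In Section 5 we compare the two
sides of the torus and find that both fibres can be written down in one
basis, after which a trace gives the contradiction. The last section
contains the fibred example.

\section{Description of the groups}

Write $F(X,Y)$ for the free group on $X,Y$ and set
\[G_1=F(X,Y)\times\langle S\rangle,\qquad
G_2=F(U,V)\times\langle T\rangle,\]
where the fibres $S$ and $T$ have infinite order. Let $A=XYX^{-1}Y^{-1}$
and $B=UVU^{-1}V^{-1}$. Given integers with $il-jk=1$, we form the
amalgamated free product $G=G_1*_HG_2$ in which $\langle A,S\rangle$ and
$\langle B,T\rangle$ are identified to a single subgroup $H\cong\Z^2$ by
\[B=A^iS^j,\qquad T=A^kS^l.\]

If $\Sigma$ is the torus with an open disc removed then each factor is the
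fundamental group of $\Sigma\times S^1$, with $H$ that of the boundary.
Every automorphism of $\Z^2$ is induced by a homeomorphism of the torus, so
by van Kampen's theorem $G$ is the fundamental group of a closed graph
manifold made from two copies of $\Sigma\times S^1$. This manifold is
orientable, as we may orient the second copy so that the gluing reverses
orientation.

Throughout the paper we assume that
\begin{equation}\label{hyp}
k\mbox{ is odd and }i,l\mbox{ are non zero.}
\end{equation}
Theorem 6.2 of \cite{but} assumes in addition that $j$ is odd and $i,l$ are
even. Since $A=B^lT^{-j}$ and $S=B^{-k}T^i$, exchanging the two factors
replaces $(i,j,k,l)$ by $(l,-j,-k,i)$ and so preserves (\ref{hyp}). Thus
whatever we prove for $G_1,A,S$ holds by symmetry for $G_2,B,T$.

We are free to enlarge the field, so in all the arguments below $\F$ is
algebraically closed.

\section{Eigenvalues of the peripheral elements}

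The next lemma is due to Button in dimension four (for $j\neq 0$) and
follows from \cite{dou} in general. The determinant equations in the proof
come from \cite{but}, and the passage to integers is used in \cite{dou},
where it is also credited to Button. We solve the equations by imitating
the usual obstruction to non positive curvature (compare
\cite[Example 4.1]{leeb}), namely that no inner product on $H\otimes\R$
makes $A$ perpendicular to $S$ and $B$ perpendicular to $T$.

\begin{lem}\label{roots}
If $G\leq GL(n,\F)$ then every eigenvalue of $A$ is a root of unity.
\end{lem}
\begin{proof}
As $A$ and $S$ commute, $\F^n$ is a direct sum of $H$-invariant subspaces
$E_r$, of dimension $d_r>0$, on which $A$ and $S$ have single eigenvalues
$\alpha_r$ and $\sigma_r$. The only eigenvalue of $A^pS^q$ on $E_r$ is then
$\alpha_r^p\sigma_r^q$, so each generalised eigenspace of $S$ or of $T$ is
a sum of some of the $E_r$. Let $\Lambda\leq\F^*$ be the group generated by
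all the $\alpha_r$ and $\sigma_r$. Take any homomorphism
$\phi:\Lambda\rightarrow\Z$ and put $a_r=\phi(\alpha_r)$,
$s_r=\phi(\sigma_r)$.

For each eigenvalue $\sigma$ of $S$, the generalised $\sigma$-eigenspace is
preserved by $X$ and $Y$. Their commutator $A$ therefore has determinant 1
on it, giving $\sum_{\sigma_r=\sigma}d_ra_r=0$. Multiply by $\phi(\sigma)$
and sum over $\sigma$, then do the same with $B$ and $T$. We obtain
\[\sum_r d_ra_rs_r=0\qquad\mbox{and}\qquad
\sum_r d_r(ia_r+js_r)(ka_r+ls_r)=0,\]
and consequently
\[ik\sum_r d_ra_r^2+jl\sum_r d_rs_r^2=0.\]
Here $ik\neq 0$ and $(ik)(jl)=il(il-1)\geq 0$, so every $a_r$ is zero. Thus
$\alpha_r$ is killed by all homomorphisms from the finitely generated
abelian group $\Lambda$ to $\Z$, and so has finite order.
\end{proof}

\begin{co}\label{nondiag}
If $G\leq GL(n,\F)$ then $\F$ has characteristic zero and at least one of
$S,T$ is not diagonalisable.
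\end{co}
\begin{proof}
The element $A$ has infinite order, and by Lemma \ref{roots} some positive
power of it is unipotent. In characteristic $p>0$ this is impossible,
because $(I+N)^{p^n}=I+N^{p^n}=I$ for nilpotent $N$. If the commuting
matrices $S$ and $T$ were both diagonalisable then $A^k=TS^{-l}$ would be
too, so it would have finite order by Lemma \ref{roots}.
\end{proof}

\section{Non diagonalisable fibres in four dimensions}

We begin with a classical fact about 2 by 2 matrices.

\begin{lem}\label{two}
If $x,y\in GL(2,\F)$ and $1$ is an eigenvalue of $xyx^{-1}y^{-1}$ then $x$
and $y$ have a common eigenvector.
\end{lem}
\begin{proof}
The matrix $c=xy-yx=(xyx^{-1}y^{-1}-I)yx$ has zero trace and zero
determinant. If $c=0$ then $x$ and $y$ commute and we are done. Otherwise
take a basis in which $c=\sma{cc}0&1\\0&0\fma$. The bottom left entries of
$x$ and $y$ are now $\tr(cx)=\tr(xyx-yxx)=0$ and $\tr(cy)=\tr(xyy-yxy)=0$.
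\end{proof}

The idea of forcing $A$ to have eigenvalue $-1$ on a two dimensional piece
is taken from \cite[Section 6]{but}, where such a piece is found separately
for each Jordan form. Here we find it once and for all. (Composition
factors also appear in Soroko's dimension bound for Gersten's group, given
in \cite[Proposition 8]{wistub}.)

\begin{prop}\label{factor}
Suppose that $G\leq GL(4,\F)$ and $S$ is not diagonalisable. Then the
$G_1$-module $\F^4$ has a two dimensional composition factor $W$ on which
$S$ is scalar, $A^m$ is not scalar for any $m\neq 0$, and the only
eigenvalue of $A$ is $-1$. Moreover either\\
(a) the composition factors are $W,W$, and
$W=\ker(S-\lambda I)=\im(S-\lambda I)$ for some $\lambda\in\F^*$, or\\
(b) the composition factors are $W,L,L$, where $L$ is one dimensional.
\end{prop}
\begin{proof}
Choose an eigenvalue $\lambda$ such that $N=S-\lambda I$ has
$\ker N^2\neq\ker N$, and put $L=\ker N\cap\im N$. As $N$ commutes with
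$G_1$, we have a chain of $G_1$-modules
\[0\subseteq L\subseteq\ker N\subseteq\ker N^2\subseteq\F^4,\]
and $N$ induces an isomorphism $\ker N^2/\ker N\cong L$. Hence $L$ has
dimension 1 or 2. If $\dim L=2$ then $L=\ker N=\im N\cong\F^4/L$ and we set
$W=L$. If $\dim L=1$ then we let $W$ be the direct sum of the two remaining
quotients $\ker N/L$ and $\F^4/\ker N^2$.

In both cases $\dim W=2$, and any subgroup of $G_1$ with a common
eigenvector in $W$ is soluble, because it preserves a full flag in $\F^4$
refining the chain. We use this twice. First, $F(X,Y)$ is not soluble, so
$X$ and $Y$ have no common eigenvector in $W$. Thus $W$ is irreducible. In
particular it is a single quotient of the chain, which gives (a) or (b),
and the central element $S$ is scalar on $W$ by Schur's lemma. Second, the
elements of $F(X,Y)$ which are scalar on $W$ form a soluble normal
subgroup, and in a non abelian free group such a subgroup is trivial. So
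$A^m$ is not scalar on $W$ for $m\neq 0$.

Finally the two eigenvalues of the commutator $A$ on $W$ have product 1,
and are roots of unity by Lemma \ref{roots}. If they were distinct then $A$
would have finite order on $W$. So both are $1$ or both are $-1$, and Lemma
\ref{two} excludes $1$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $G$ be the amalgamated free product of $F(X,Y)\times\langle S\rangle$
and $F(U,V)\times\langle T\rangle$ given by $B=A^iS^j$ and $T=A^kS^l$,
where $A=XYX^{-1}Y^{-1}$ and $B=UVU^{-1}V^{-1}$. Suppose that $il-jk=1$,
that $k$ is odd and that $i,l$ are non zero. Then $G$ is the fundamental
group of a closed orientable graph 3-manifold, and there is no field $\F$
for which $G$ embeds in $GL(4,\F)$.
\end{thm}
\begin{proof}
The manifold was constructed in Section 2. Suppose that $G\leq GL(4,\F)$
with $\F$ algebraically closed. By Corollary \ref{nondiag} the
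characteristic is zero and, by symmetry, we may assume that $S$ is not
diagonalisable. Take $W$ as in Proposition \ref{factor}. As $i$ and $k$ are
non zero, neither $B=A^iS^j$ nor $T=A^kS^l$ is scalar on $W$. Also $T$ has
a single eigenvalue $\mu$ on $W$.

\medskip\noindent
{\it Step 1: Each of $S$ and $T$ has only one eigenvalue.}\\
If $T$ has an eigenvalue other than $\mu$ then we are in case (b), and this
eigenvalue occurs on both copies of $L$. The generalised $\mu$-eigenspace
$P$ of $T$ is then two dimensional. On writing $W=E/E'$ for submodules
$E'\subseteq E$ of $\F^4$, we have that $P\cap E$ maps onto $W$, so
$P\cong W$ as $H$-modules. Thus neither $T$ nor $B$ is scalar on $P$. But
$U$ and $V$ commute with $T$, so they preserve $P$, and the centraliser of
a non scalar 2 by 2 matrix is abelian. Hence their commutator $B$ is the
identity on $P$, a contradiction.

So $T$ has only one eigenvalue and, not being scalar, it is not
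diagonalisable. We may therefore exchange the two factors and conclude that
$S$ also has only one eigenvalue $\lambda$.

\medskip\noindent
{\it Step 2: Case (a) holds on both sides.}\\
By Step 1 the matrix $A^k=TS^{-l}$ has only one eigenvalue, and by looking
at $W$ we see that it is $(-1)^k=-1$. This excludes (b), where the
commutator $A$ would act trivially on $L$. So (a) holds for $S$, and by
symmetry for $T$. On putting $N=S-\lambda I$ and $N'=T-\mu I$, we have
\[N^2=N'^2=0,\qquad NN'=N'N,\qquad W=\ker N=\im N.\]

\medskip\noindent
{\it Step 3: A trace.}\\
As $T$ is not scalar on $W=\im N$, there is a vector $v$ with $N'Nv\neq 0$.
Since $N'^2=0$, the vectors $N'Nv,Nv$ are independent, so they form a basis
of $W$. They are the images under $N$ of $N'v,v$, and $W=\ker N$, so
$N'Nv,\,Nv,\,N'v,\,v$ is a basis of $\F^4$. In this basis, using 2 by 2
blocks,
\[S=\sma{cc}\lambda I&I\\0&\lambda I\fma\quad\mbox{and}\quad
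T=\sma{cc}J&0\\0&J\fma,\quad\mbox{where }J=\sma{cc}\mu&1\\0&\mu\fma.\]
The centraliser of $S$ in $GL(4,\F)$ consists of the matrices
\[g=\sma{cc}C&D\\0&C\fma\mbox{ with $C$ invertible, and we set }
\tau(g)=\tr(C^{-1}D).\]
This is a homomorphism to the additive group of $\F$, because
\[\tr\big((C_1C_2)^{-1}(C_1D_2+D_1C_2)\big)
=\tr(C_2^{-1}D_2)+\tr(C_1^{-1}D_1).\]
Now $X$ and $Y$ lie in this centraliser, so $\tau(A)=0$, and we can read
off $\tau(S)=2/\lambda$ and $\tau(T)=0$. Thus $T=A^kS^l$ gives
$2l/\lambda=0$, which is impossible as $l\neq 0$ and the characteristic is
zero.
\end{proof}

\section{Further comments}

The parity of $k$ was used only in Step 2. The fact that $A$ and $B$ are
commutators, rather than products of commutators, was used only to apply
Lemma \ref{two}. Moreover faithfulness was needed only on $F(X,Y)$ and
$F(U,V)$, so no homomorphism from $G$ to $GL(4,\F)$ is injective on both of
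these subgroups.

At the end of \cite[Section 7]{but} it is asked whether the fundamental
group of every closed surface bundle over the circle embeds in $GL(4,\C)$.
As Theorem \ref{main} allows $j=0$, it shows that this is not so.

\begin{co}
Let $M$ be the mapping torus of a Dehn twist about an essential separating
curve on the closed orientable surface of genus 2. Then $\pi_1(M)$ does not
embed in $GL(4,\F)$ for any field $\F$.
\end{co}
\begin{proof}
Take $(i,j,k,l)=(1,0,1,1)$, so that $B=A$ and $T=AS$. On eliminating $T$,
we see that $G$ is the semidirect product of the surface group
$\langle X,Y,U,V\mid A=B\rangle$ with $\langle S\rangle$, where conjugation
by $S$ fixes $X,Y$ and sends $U,V$ to $A^{-1}UA,A^{-1}VA$. This
automorphism is induced by a Dehn twist about the separating curve $A$, so
$G\cong\pi_1(M)$.
\end{proof}

\end{document}
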